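\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Alog}{\mathbb{A}^1_{\log}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oU}{\overline{U}}
\newcommand{\uC}{\underline{C}}
\newcommand{\uS}{\underline{S}}
\newcommand{\uT}{\underline{T}}
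\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uf}{\underline{f}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Properness of the space of stable logarithmic maps]
{A direct proof of properness for the space of stable logarithmic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramovich, Chen, Marcus and Wise showed that stable logarithmic maps with
fixed numerical data, to a projective fine and saturated logarithmic scheme,
form a proper Deligne--Mumford stack. We give a short proof that does not
modify the target and uses no earlier properness theorem for logarithmic maps.
The main step bounds the contact orders at all nodes and markings linearly in
terms of the degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
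\tableofcontents

\section{Introduction}

The ground field is $\CC$. Logarithmic structures $\alpha\colon M\to\cO$ live
on the \'etale site and are fine and saturated (fs), and fiber products are
formed in the fs category. We write $M$ multiplicatively and $\oM=M/\cO^*$
additively.

\subsection{Statement of result}

Fix a logarithmic scheme $X=(\uX,M_X)$ with $\uX$ projective. Let
$\ocM_{g,n,\beta}(X)$ be the stack of stable logarithmic maps to $X$ of genus
$g$, with $n$ markings and curve class $\beta$. A numerical type $\Gamma$
consists of $g$, $n$, $\beta$ and a contact order for each marking. Contact
orders are locally constant, so $\Gamma$ selects an open and closed substack
$\ocM_\Gamma(X)$ of $\ocM_{g,n,\beta}(X)$ \cite[Section~2]{ACMW}. Our aim is a
simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem~1.1.1]{ACMW}}]\label{Th:main}
For every $\Gamma$, the stack $\ocM_\Gamma(X)$ is Deligne--Mumford and proper,
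and the forgetful morphism $\ocM_\Gamma(X)\to\ocM_{g,n,\beta}(\uX)$ is
representable.
\end{theorem}

The proof applies to all of $\ocM_{g,n,\beta}(X)$, so the contact orders need
not be fixed.

Chen \cite{Chen} and Abramovich--Chen \cite{AC} proved the theorem when $\oM_X$
is globally generated. Gross and Siebert \cite{GS} proved it for Zariski
logarithmic structures under a combinatorial finiteness condition, which holds
when $\oM_X^\gp$ is globally generated. The proof in \cite{ACMW} reduces to
these cases. It constructs the Artin fan of $X$, resolves it to obtain a
modification $Y\to X$, and compares maps to $Y$ with maps to $X$ by means of
weak semistable reduction \cite{AK}, the results of \cite{AW}, and stacks of
logarithmic points. Johnston \cite{Johnston} extended this strategy to
punctured maps.

None of these results or constructions is used here. As in \cite{ACMW}, the
starting point is the existence of the moduli stack.

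\begin{theorem}[{Wise \cite[Theorem~1.1 and Corollary~1.1.2]{Wise}}]
\label{Th:Wise}
The moduli problem of stable logarithmic maps to $X$, over fs logarithmic
schemes, is represented by an algebraic stack $\ocM_{g,n,\beta}(X)$, locally of
finite type over $\CC$, with an fs logarithmic structure. The morphism
$\ocM_{g,n,\beta}(X)\to\ocM_{g,n,\beta}(\uX)$ is representable by algebraic
spaces.
\end{theorem}

This theorem does not address boundedness or the valuative criterion. Apart
from it and standard foundational facts, we need only F.~Kato's description of
logarithmic curves \cite{FKato} and the properness of the Deligne--Mumford
stack $\ocM_{g,n,\beta}(\uX)$ \cite{BM}.

\subsection{Method}

The difficulty is to bound the contact orders at the nodes. A global section of
$\oM_X^\gp$ gives a function on the dual graph of a logarithmic map, whose
slopes are controlled by the degree of a line bundle. This is the balancing
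condition of \cite{Chen,GS}. In general there are too few global sections.

We use sheaves of ideals of $M_X$ instead. An ideal gives a function that is
concave along each edge, and a coherent sheaf in place of the line bundle. The
balancing condition becomes an inequality, which is still enough to bound the
slopes. Every logarithmic scheme has enough ideals to detect all contact
orders: the logarithmic Jacobian ideals of toric geometry \cite{CG,GT} are
canonical, so they glue regardless of monodromy. To our knowledge this use of
them is new.

\subsection{Contact orders}

Let $f\colon C\to X$ be a logarithmic map over the standard logarithmic point.
Each branch $b$ of $C$ at a point $z$ has a contact order
$u_b\colon\oM_{X,f(z)}\to\ZZ$, whose definition is recalled in
Section~\ref{Sec:points}.

\begin{proposition}\label{Prop:orders}
There is an ample line bundle $H$ on $\uX$ with the following property. For all
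$f$, $z$ and $b$ as above, every finite generating set of the monoid
$\oM_{X,f(z)}$ contains a basis $p_1,\dots,p_r$ of
$\oM^\gp_{X,f(z)}\otimes\QQ$ such that
\[
|u_b(p_i)|\le 2\deg \uf^*H\qquad(1\le i\le r).
\]
\end{proposition}

This is proved in Sections~\ref{Sec:ideals} and~\ref{Sec:orders}.

\subsection{Boundedness and the valuative criterion}

Let $\uT$ be a scheme of finite type with a morphism to
$\ocM_{g,n,\beta}(\uX)$, and let $\cM_T$ be the base change of
$\ocM_{g,n,\beta}(X)$ to $\uT$. By Theorem~\ref{Th:Wise} it is an algebraic
space, locally of finite type.

\begin{proposition}\label{Prop:bounded}
The algebraic space $\cM_T$ is quasi-compact and quasi-separated.
\end{proposition}

In charts, a logarithmic map is given by finitely many monomials multiplied by
invertible functions. Proposition~\ref{Prop:orders} bounds the poles of these
functions; see Section~\ref{Sec:bounded}. Passing from finiteness of types to
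boundedness by stratifying the base goes back to \cite[Section~3.2]{GS}.

\begin{proposition}\label{Prop:valuative}
Let $R$ be a complete discrete valuation ring with algebraically closed residue
field and fraction field $K$, and let $\Spec R\to\uT$ be a morphism. After a
finite extension of $K$, any lift $\Spec K\to\cM_T$ extends to exactly one lift
$\Spec R\to\cM_T$.
\end{proposition}

See Section~\ref{Sec:valuative}. The idea of testing properness with the
maximal extension of a logarithmic structure from $K$ to $R$ is taken from
Marcus--Wise \cite[Section~3]{MaW} and Molcho--Wise
\cite[Section~2.2.5]{MoW}.

\begin{proof}[Proof of Theorem~\ref{Th:main}]
Take for $\uT$ an affine \'etale cover of $\ocM_{g,n,\beta}(\uX)$. By
Proposition~\ref{Prop:bounded}, the morphism $\cM_T\to\uT$ is quasi-separated
and of finite type. It is then proper by Proposition~\ref{Prop:valuative} and
the valuative criteria \cite[Proposition~7.8 and Theorem~7.10]{LMB}. Thus
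$\ocM_{g,n,\beta}(X)$ is representable and proper over the proper
Deligne--Mumford stack $\ocM_{g,n,\beta}(\uX)$, and so is its open and closed
substack $\ocM_\Gamma(X)$.
\end{proof}

\section{The stack of stable logarithmic maps}

\subsection{Logarithmic curves}

We recall the facts we need from \cite{FKato}; see also
\cite[Section~1.1 and Appendix~A]{GS}. A family of marked prestable curves
$\uC\to\uT$ has a canonical structure of logarithmic curve $C\to T$, compatible
with base change. Given a logarithmic scheme $S$ and a morphism $\uS\to\uT$,
the ways to make the pulled back family a logarithmic curve over $S$ correspond
to the lifts $S\to T$, through $C_S=C\times_TS$.

Let $C\to S$ be any logarithmic curve. Its nodes and markings are its
\emph{special points}. For $V$ \'etale over $C$, the complement $V^\circ$ of
the special points is strict over $S$. At a geometric point $z$ of $C$ there
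are \emph{coordinates} $x,y\in M_{C,z}$, as follows. At a node,
$xy=\rho\in M_S$, and the curve is given \'etale locally by
$\alpha(x)\alpha(y)=\alpha(\rho)$. At a marking, $\alpha(x)$ is an equation for
the marking and $y=1$. Elsewhere $x=y=1$. Every germ of $M_C$ at $z$ has the
form
\begin{equation}\label{eq:form}
\sigma\,x^ay^{a'}h,\qquad
\sigma\in M_S,\quad a,a'\in\NN,\quad aa'=0,\quad h\in\cO_C^*.
\end{equation}
A coordinate equal to $1$ is given the exponent $0$.

\begin{lemma}\label{Lem:curves}
\begin{enumerate}
\item A section of $M_C$ on $V$ is determined by its restriction to $V^\circ$.
\item Let $S$ be the spectrum of a field, with $M_S=\cO^*\times Q$ for a
constant monoid $Q$. Let $V$ be connected, noetherian and (pro-)\'etale over
$C$, with at most one special point. Suppose that $x,y\in M_C(V)$ are
coordinates at that point, or that $x=y=1$ if there is none. Then every section
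of $M_C$ on $V$ has the form \eqref{eq:form} globally.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a special point, the ratio of two sections is $\sigma x^ah$ with
$\sigma\in M_S^\gp$ and $a\in\ZZ$. Suppose it is trivial on $V^\circ$.
Restricting to the branch of the fiber with coordinate $x$ shows that $\sigma$
is a unit and that $a=0$. The ratio is therefore a function, equal to $1$ on
the schematically dense open set $V^\circ$.

(2) The sheaf $\oM_C$ is constant on $V^\circ$. If there is a special point, it
lies in the closure of each component of $V^\circ$. Hence a section of $\oM_C$
is determined by its germ at the special point, or at any point if there is
none.
\end{proof}

\subsection{Lifts of a stable map}

Let $\uf\colon\uC\to\uX$ be the family of stable maps over $\uT$. Give
$\uC\to\uT$ its canonical logarithmic structure, and put $N=\uf^*M_X$. We also
write $N$ for its pullbacks. By Theorem~\ref{Th:Wise}, a morphism from a
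logarithmic scheme $S$ to $\cM_T$ is a pair consisting of a morphism $S\to T$
and a morphism of logarithmic structures
\[
\phi\colon N\longrightarrow M_{C_S}.
\]
On an \'etale open $U$ where $N$ has a chart $P$, giving $\phi$ amounts to
giving a homomorphism $P\to M_{C_S}(U)$ compatible with $\alpha$.

\subsection{Logarithmic points}\label{Sec:points}

Let $\pt=(\Spec\CC,\ \CC^*\times\tau^{\NN})$ be the standard logarithmic point.
A \emph{log point} of $Z$ is a morphism $\pt\to Z$. Every $\CC$-point underlies
a log point, since a sharp fs monoid has a homomorphism to $\NN$ that is
positive on nonzero elements. Thus a logarithmic algebraic space, locally of
finite type, is quasi-compact if all its log points factor through one morphism
from a logarithmic scheme of finite type.

Let $C$ be a logarithmic curve over $\pt$, and let $V\to C$ be \'etale and of
finite type. A \emph{place} of $V$ is a closed point of the smooth
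compactification of its normalization. It is a \emph{branch} at $z$ if it lies
over the point $z\in V$. On the component of $V^\circ$ belonging to a place
$b$, a section $\mu\in M_C(V)$ is uniquely $\tau^vh$ with $h$ an invertible
function. Set
\[
v_b(\mu)=v,\qquad u_b(\mu)=\ord_b h.
\]
For a branch at $z$ these numbers depend only on the image of $\mu$ in
$\oM_{C,z}$. Given $f\colon C\to X$, we compose with $\phi$ and regard $v_b$
and $u_b$ as homomorphisms on $\oM_{X,f(z)}$. By \eqref{eq:form}, $u_b=0$ if
$z$ is not special, and $u_b\ge0$ if $z$ is a marking. At a node with branches
$b,b'$ and $xy\in\CC^*\tau^\ell$, we have $\ell>0$ and
\begin{equation}\label{eq:edge}
u_{b'}=-u_b,\qquad v_{b'}=v_b+\ell u_b.
\end{equation}

\section{Logarithmic Jacobian ideals}\label{Sec:ideals}

\subsection{Ideals of a monoid}

Let $P$ be a sharp fs monoid of rank $r$, and let $k\ge0$. Define
$J_k(P)\subset P$ to be the set of sums $p_1+\dots+p_j$, with $j\ge0$, of
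elements of $P$ that span a subspace of codimension at most $k$ in
$P^\gp\otimes\QQ$. This is a nonempty ideal, equal to $P$ if $k\ge r$. For a
homomorphism $v\colon P\to\RR_{\ge0}$, put
\[
\psi_k(v)=\min\{v(p): p\in J_k(P)\}.
\]
Ideals of $P$ are finitely generated, so $\psi_k$ is concave and piecewise
linear.

Up to indexing, these are the ideals studied by Cobo Pablos and Gonz\'alez
P\'erez. For the next lemma, compare \cite[Lemma~11.6]{GT} and
\cite[Section~5]{CG}; its second part is the greedy algorithm for a basis of
least weight.

\begin{lemma}\label{Lem:ideals}
\begin{enumerate}
\item If $F$ is a face of $P$, the image of $J_k(P)$ in $P/F$ is $J_k(P/F)$.
\item Order a finite generating set $G$ of $P$ so that $v$ is nondecreasing on
it. Let $p_1,\dots,p_r$ be, in order, the elements of $G$ that are not in the
span of their predecessors. Then
$\psi_k(v)=v(p_1+\dots+p_{r-k})$ for $0\le k\le r$.
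\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to a quotient does not increase the codimension of a span.
Conversely, lift the summands of an element of $J_k(P/F)$ to $P$ and add
generators of $F$.

(2) The displayed sum lies in $J_k(P)$. Any element of $J_k(P)$ is a sum of
elements of $G$, among which are $r-k$ independent ones. List these in order as
$q_1,\dots,q_{r-k}$. Since $q_1,\dots,q_i$ cannot all lie in the span of
$p_1,\dots,p_{i-1}$, the element $q_i$ does not precede $p_i$. Hence
$v(q_i)\ge v(p_i)$.
\end{proof}

\begin{example}
For $P=\NN^2$ we get $\psi_0(v)=v_1+v_2$ and $\psi_1(v)=\min(v_1,v_2)$. Both
functions survive a monodromy that exchanges the coordinates, and together they
determine $v$ up to this exchange.
\end{example}

\subsection{The associated coherent sheaves}\label{Sec:sheaves}

Let $J_k\subset M_X$ be the subsheaf of sections whose image in $\oM_{X,z}$
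lies in $J_k(\oM_{X,z})$ for every geometric point $z$. \'Etale locally, $M_X$
has a chart by a sharp fs monoid $P$, and the stalks of $\oM_X$ are quotients
of $P$ by faces. By Lemma~\ref{Lem:ideals}(1), the local sections of $J_k$ are
then the products $hp$ with $h\in\cO_X^*$ and $p\in J_k(P)$.

Let $\cJ_k$ be the $\cO_X$-module generated by symbols $[m]$, for local
sections $m$ of $J_k$, with the relations
\begin{equation}\label{eq:relations}
[m'm]=\alpha(m')[m]\qquad(m'\in M_X,\ m\in J_k).
\end{equation}
(The same construction underlies logarithmic blowing up \cite{Niziol}.) In a
chart, the natural map
\[
\cO_X\otimes_{\ZZ[P]}\ZZ[J_k(P)]\longrightarrow\cJ_k
\]
has the inverse $[hp]\mapsto h\otimes p$. To see that this is well defined,
note that an equality of germs $hp=h'p'$ means that $p+e=p'+e'$ and
$h\alpha(e')=h'\alpha(e)$ for some $e,e'\in P$ with invertible images in
$\cO_X$. Therefore $\cJ_k$ is coherent.

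For large $k$ we have $\cJ_k=\cO_X$. We may thus fix an ample line bundle $H$
such that $\cJ_k\otimes H$ is globally generated for all $k$.

\section{Boundedness of contact orders}\label{Sec:orders}

\subsection{The balancing inequality}

Let $f\colon C\to X$ be a logarithmic map over $\pt$, put $d=\deg\uf^*H$, and
fix $k$. For a branch $b$ of $C$ consider the concave piecewise linear function
\[
\gamma_b(t)=\psi_k(v_b+tu_b).
\]
It is defined on $[0,\ell]$ at a node and on $[0,\infty)$ at a smooth point.
Let $\delta_b\in\ZZ$ be its slope at $t=0$. At a smooth point $\delta_b\ge0$,
with equality if the point is unmarked. At a node, \eqref{eq:edge} gives
$\gamma_{b'}(t)=\gamma_b(\ell-t)$, so concavity implies
\begin{equation}\label{eq:concave}
\delta_b+\delta_{b'}\ge0,\qquad
\ell\,\delta_b\ge\gamma_{b'}(0)-\gamma_b(0).
\end{equation}

Let $D$ be a component of the normalization of $\uC$. For $b\in D$, the
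homomorphism $v_b$ factors through the stalk of $\uf^{-1}\oM_X$ at the generic
point of $D$. By Lemma~\ref{Lem:ideals}(1), $\gamma_b(0)$ can be computed on
that stalk, so it depends only on $D$. Call it $w_D$.

\begin{lemma}\label{Lem:balancing}
We have $\sum_{b\in D}\delta_b\le\deg_D\uf^*H$.
\end{lemma}

\begin{proof}
Let $m$ be a local section of $J_k$. Away from the special points of $D$ we
have $\phi(m)=\tau^vh$ with $v\ge w_D$, and $v=w_D$ for some $m$. The formula
\[
\lambda[m]=\alpha\bigl(\tau^{-w_D}\phi(m)\bigr)=
\begin{cases} h&\text{if }v=w_D,\\ 0&\text{if }v>w_D\end{cases}
\]
respects \eqref{eq:relations}. It defines a nonzero homomorphism $\lambda$ from
$\uf^*\cJ_k|_D$ to the sheaf of rational functions on $D$.

Let $b\in D$ be a branch at $z$, and let $m$ be a germ of $J_k$ at $f(z)$ with
$v_b(m)=w_D$. Then $w_D+tu_b(m)\ge\gamma_b(t)$, with equality at $t=0$. Hence
$\ord_b\lambda[m]=u_b(m)\ge\delta_b$. This shows that $\lambda$ takes values in
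$\cO_D(-\sum\delta_b\,b)$. As $\cJ_k\otimes H$ is globally generated, the line
bundle $\uf^*H|_D(-\sum\delta_b\,b)$ has a nonzero section, so its degree is
nonnegative.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{Lem:slopes}
For every branch $b$ we have $|\delta_b|\le d$.
\end{lemma}

\begin{proof}
Add the inequalities of Lemma~\ref{Lem:balancing} over all $D$ with
$w_D\le\gamma_b(0)$. The right side is at most $d$. On the left, group together
the branches at each point of $C$. Every group has nonnegative sum: this is
clear at a smooth point, and at a node it follows from the first or the second
inequality in \eqref{eq:concave}, according as both branches occur or only one.
So every group has sum at most $d$.

The group containing $b$ has sum $\delta_b$ or $\delta_b+\delta_{b'}$. In the
second case $\gamma_{b'}(0)\le\gamma_b(0)$, so $\delta_{b'}\ge0$ by
\eqref{eq:concave}. Thus $\delta_b\le d$ for every $b$. Finally, $\delta_b\ge0$
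at a smooth point, and $\delta_b\ge-\delta_{b'}\ge-d$ at a node.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:orders}]
Order the generating set lexicographically by the values of $(v_b,u_b)$. Then
$v_b+tu_b$ is nondecreasing on it for all small $t\ge0$. Let $p_1,\dots,p_r$ be
the basis of Lemma~\ref{Lem:ideals}(2). By that lemma, the slope $\delta_b$
attached to $\psi_k$ is $u_b(p_1+\dots+p_{r-k})$. By Lemma~\ref{Lem:slopes} all
these partial sums lie in $[-d,d]$, so $|u_b(p_i)|\le2d$.
\end{proof}

We write $\phi_s\colon N\to M_{C_s}$ for the morphism given by a log point $s$
of $\cM_T$.

\begin{corollary}\label{Cor:orders}
Let $P$ be a chart for $N$ on an \'etale $C$-scheme $U$ of finite type, and let
$m\in P$. The integers $u_b(\phi_s(m))$ are bounded, as $s$ runs over the log
points of $\cM_T$ and $b$ over the branches of $U_s$.
\end{corollary}

\begin{proof}
The degree $d=H\cdot\beta$ is fixed. The stalks of $\overline N$ on $U$ are
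quotients of $P$ by its finitely many faces. In each quotient, the image of a
fixed finite generating set of $P$ contains finitely many bases. Express $m$ in
these bases and apply Proposition~\ref{Prop:orders}.
\end{proof}

\section{Boundedness of the moduli space}\label{Sec:bounded}

We twice need to cover a set of log points, lying over a base $S$ of finite
type, by a family of finite type. By noetherian induction, we may assume that
$S$ is integral, and we may replace it by any integral scheme of finite type
that dominates it, with the pulled back logarithmic structure. Indeed, all log
points over a dense open subset of $S$ lift to such a scheme. We call this
\emph{shrinking} $S$.

After shrinking, $S$ is affine and $M_S=\cO_S^*\times Q$ with $Q$ constant. If
$C\to S$ is a logarithmic curve and $V\to C$ is \'etale, then on each connected
component of $V^\circ$ a section of $M_C$ is a product $qh$, with $q\in Q$ and
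$h$ an invertible function.

Let $\Alog$ be the affine line with its toric logarithmic structure. A morphism
$S\to\Alog$ is the same as a section of $M_S$.

\subsection{Imposing equations}

Let $C\to S$ be a logarithmic curve, with $S$ of finite type. By an
\emph{equation} we mean a condition $\mu=\mu'$, where $\mu$ and $\mu'$ are both
sections of $\cO_C$, or both sections of $M_C$, on an \'etale $C$-scheme $V$ of
finite type.

\begin{lemma}\label{Lem:equations}
Given finitely many equations, there is a morphism of finite type $S'\to S$
such that the equations hold over $S'$, and every log point of $S$ over which
they hold lifts to $S'$.
\end{lemma}

\begin{proof}
We can impose the equations one at a time, and we can shrink $S$. For an
equation between functions, we may take $V$ affine and, by generic freeness,
$\cO(V)$ free over $\cO(S)$. Let $S'$ be the closed subscheme defined by the
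coordinates of $\mu-\mu'$.

For an equation in $M_C$, Lemma~\ref{Lem:curves}(1) lets us replace $V$ by
$V^\circ$. Shrinking $S$ and splitting $V$ into components, we may assume that
$\mu=qh$ and $\mu'=q'h'$, with $q,q'\in M_S(S)$ and $h,h'\in\cO^*(V)$.
Shrinking again, we may assume that $V$ is empty, in which case there is
nothing to do, or surjects onto $S$. The equation then holds over a log point
$s$ if and only if there is $c\in\CC^*$ with $q=cq'$ at $s$ and $ch=h'$ on
$V_s$. Let $c$ now be the coordinate of $\Gm$, and let $S_1$ be the equalizer
of the two morphisms $q,\,cq'\colon S\times\Gm\to\Alog$. It is of finite type.
Apply the first case to the equation $ch=h'$ over $S_1$.
\end{proof}

\begin{corollary}\label{Cor:qs}
The algebraic space $\cM_T$ is quasi-separated.
\end{corollary}

\begin{proof}
Let $Z_1$ and $Z_2$ be affine, strict and \'etale over $\cM_T$. Over
$S=Z_1\times_TZ_2$ we have two morphisms $\phi_1,\phi_2\colon N\to M_{C_S}$,
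and $Z_1\times_{\cM_T}Z_2$ represents the condition $\phi_1=\phi_2$. In charts
for $N$ this is a finite set of equations. By Lemma~\ref{Lem:equations} and
Section~\ref{Sec:points}, $Z_1\times_{\cM_T}Z_2$ is quasi-compact.
\end{proof}

\subsection{Quasi-compactness}

\begin{proof}[Proof of Proposition~\ref{Prop:bounded}]
It remains to cover the log points of $\cM_T$ by a family of finite type. We
may shrink $T$.

\smallskip
{\sc Step 1: Charts.} After shrinking, $C$ has a finite \'etale cover by affine
schemes $U_i$ with the following properties.
\begin{enumerate}
\item[(a)] On $U_i$ there is a chart $P_i$ for $N$. We fix a finite generating
set $G_i\subset P_i$.
\item[(b)] Each geometric fiber of $U_i\to T$ is connected and has at most one
special point. There are $x_i,y_i\in M_C(U_i)$ that are coordinates at this
point, with $x_i=y_i=1$ if there is none.
\item[(c)] We have $U_i=\oU_i\setminus\Delta_i$, where $\oU_i\to T$ is a flat
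projective family of nodal curves and $\Delta_i$ is a union of disjoint
sections of its smooth locus.
\end{enumerate}
Indeed, such a cover exists over an algebraic closure of $\CC(T)$, and it
spreads out.

Cover each $U_i\times_CU_j$ by finitely many \'etale affine schemes $W$, on
which every $m\in G_i$ can be written as $\epsilon m'$ with
$\epsilon\in\cO^*(W)$ and $m'\in P_j$. Morphisms $\phi\colon N\to M_C$ given on
the $U_i$ glue if and only if
\begin{equation}\label{eq:glue}
\phi(m)=\epsilon\,\phi(m')\quad\text{on }W
\end{equation}
for these finitely many choices of $W$ and $m$.

Let $s$ be a log point of $\cM_T$ and let $m\in G_i$. By
Lemma~\ref{Lem:curves}(2),
\begin{equation}\label{eq:monomial}
\phi_s(m)=\tau^c\,x_i^{a}\,y_i^{a'}\,h\quad\text{on }U_{i,s},
\end{equation}
with $h$ invertible and $aa'=0$. On the branch with coordinate $x_i$, the order
of $\phi_s(m)$ is $a-a'$. So $a$ and $a'$ are bounded independently of $s$, by
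Corollary~\ref{Cor:orders}.

\smallskip
{\sc Step 2: Poles.} We claim that the orders of $h$ at the points of
$\Delta_{i,s}$ are also bounded independently of $s$.

First, a fixed section of $M_C$, on an \'etale $C$-scheme $V$ of finite type,
has bounded order at all places of all the $V_s$. For it is of the form $qh_0$
on each component of $V^\circ$, and a fixed function $h_0$ has bounded degree
on the curves of a family of finite type. This applies to $x_i$, $y_i$ and the
units $\epsilon$. It therefore suffices to bound $u_b(\phi_s(m))$ for all
places $b$ of $U_{i,s}$.

Since $C_s$ is proper, $b$ lies over a branch of $C_s$. That branch lifts to a
branch $b'$ of some $U_{j,s}$. As the $W$ cover $U_i\times_CU_j$, some $W_s$
has a place $b''$ lying over both $b$ and $b'$. If $e$ and $e'$ are the
ramification indices, then \eqref{eq:glue} gives
\[
e\,u_b(\phi_s(m))=\ord_{b''}\epsilon+e'\,u_{b'}(\phi_s(m')).
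\]
The index $e'$ is at most the largest cardinality of a geometric fiber of
$W\to U_j$, and $u_{b'}(\phi_s(m'))$ is bounded by Corollary~\ref{Cor:orders}.
This proves the claim.

\smallskip
{\sc Step 3: Parameters.} By Step~2 there is an integer $B$ such that $h$ and
$h^{-1}$ are always sections of $\cO(B\Delta_i)$ on $\oU_{i,s}$. Shrink $T$ so
that $H^0(\oU_i,\cO(B\Delta_i))$ is free and commutes with base change, and
choose a basis. Divide the log points of $\cM_T$ into finitely many classes
according to the exponents $a,a'$ in \eqref{eq:monomial}, and fix one class.

Let $S$ be the product of $T$ with the following factors, for each $i$ and each
$m\in G_i$: a copy of $\Alog$, with tautological section $\sigma_{i,m}$, and an
ordinary affine space parameterizing two linear combinations $h_{i,m}$ and
$h'_{i,m}$ of the chosen basis. Use Lemma~\ref{Lem:equations} to impose
$h_{i,m}h'_{i,m}=1$. We can then put
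\[
\phi(m)=\sigma_{i,m}\,x_i^{a}\,y_i^{a'}\,h_{i,m}.
\]
Use the lemma again to impose a finite set of defining relations for each
$P_i$, the equations $\alpha(\phi(m))=\alpha(m)$, and the equations
\eqref{eq:glue}. Over the resulting scheme $S'$, which is of finite type,
$\phi$ is a morphism $N\to M_{C_{S'}}$. So we have a morphism $S'\to\cM_T$.

By \eqref{eq:monomial}, each $s$ in our class gives a log point of $S$, with
$\sigma_{i,m}=\tau^c$, at which all the equations hold. Hence $s$ factors
through $S'$.
\end{proof}

\section{The valuative criterion}\label{Sec:valuative}

\subsection{The maximal extension}

Let $R$ and $K$ be as in Proposition~\ref{Prop:valuative}, and let $\pi$ be a
uniformizer. Let $\eta$ be $\Spec K$ with the logarithmic structure pulled back
from $\cM_T$. After a finite extension, its monoid of sections is
$M_K=K^*\times Q$, where $Q=\oM_\eta$ is constant. The maximal extension of
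$M_K$ to $R$ is
\[
M_R=\{\sigma\in M_K:\alpha(\sigma)\in R\}.
\]
We approximate it by fs structures. Choose a homomorphism $q\mapsto|q|$ from
$Q$ to $\NN$ that is positive on nonzero elements. For $\nu\in\NN$, let $S_\nu$
be $\Spec R$ with the logarithmic structure given by the chart
\[
\NN\times Q\longrightarrow M_R\xrightarrow{\ \alpha\ }R,\qquad
(j,q)\longmapsto\pi^{\,j-\nu|q|}\,q .
\]
The generic point of $S_\nu$ is $\eta$. The monoids $\Gamma(S_\nu,M_{S_\nu})$
are submonoids of $M_K$, they increase with $\nu$, and their union is $M_R$.

\begin{lemma}\label{Lem:base}
Let $Y$ be a logarithmic algebraic space. A morphism $\eta\to Y$, together with
an extension $\Spec R\to\uY$ of its underlying morphism, comes from a unique
morphism $S_\nu\to Y$ for all large $\nu$.
\end{lemma}

\begin{proof}
Since $R$ is strictly henselian, the pullback of $M_Y$ to $\Spec R$ has a
global chart. Its finitely many generators map to $M_R\subset M_K$.
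\end{proof}

Applying this to $Y=T$, we obtain logarithmic curves $C_\nu\to S_\nu$ for large
$\nu$. They have the same underlying curve $\uC_R$ and the same generic fiber
$C_\eta$.

\subsection{Extension of sections}

\begin{lemma}\label{Lem:extend}
Let $V\to\uC_R$ be \'etale and of finite type. The restriction map
$M_{C_\nu}(V)\to M_{C_\eta}(V_K)$ is injective. If $\mu\in M_{C_\eta}(V_K)$ and
$\alpha(\mu)$ extends to a function on $V$, then $\mu$ is in the image for all
large $\nu$.
\end{lemma}

\begin{proof}
For injectivity we may assume $V=V^\circ$, by Lemma~\ref{Lem:curves}(1).
Suppose that germs $\sigma h$ and $\sigma'h'$, at a point of the closed fiber,
agree on the generic fiber. Then $\sigma/\sigma'$ is an element of $K^*$ equal
to the unit $h'/h$. It therefore lies in $R^*$, and the germs agree.

By injectivity and quasi-compactness, it suffices to extend $\mu$ near each
closed point $z$ of the closed fiber. Let $A$ be the strict henselization at
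$z$, and let $x,y$ be coordinates at $z$. We use the same letters for their
images in $A$. We claim that, on $\Spec A[1/\pi]$,
\begin{equation}\label{eq:extend}
\mu=\sigma\,x^ay^{a'}h,\qquad
\sigma\in M_K,\quad a,a'\in\NN,\quad aa'=0,\quad h\in A^*.
\end{equation}
Granting this, we have $\alpha(\sigma)x^ay^{a'}\in A$ and
$x^ay^{a'}\notin\pi A$, so $\alpha(\sigma)\in R$. Thus $\sigma$ is a section of
$M_{S_\nu}$ for large $\nu$, and \eqref{eq:extend} extends $\mu$.

The scheme $\Spec A[1/\pi]$ is connected and has at most one special point. So
Lemma~\ref{Lem:curves}(2) gives \eqref{eq:extend}, except that $h$ is only
known to lie in $A[1/\pi]^*$. There are three cases.

If $z$ is not a node, then $\pi$ is prime in $A$. Hence $h\in\pi^\ZZ A^*$, and
we absorb the power of $\pi$ into $\sigma$.

If $z$ is a node with $xy=0$ in $A$, then $A=A/(x)\times_RA/(y)$. The previous
case applies to both factors. The two powers of $\pi$ agree, as we see by
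restricting to $A/(x,y)=R$. So again $h\in\pi^\ZZ A^*$.

If $z$ is a node with $xy\ne0$ in $A$, then $A[1/\pi]$ has no special point and
$\mu=\sigma h$. The ring $A$ is normal, and $\pi$ vanishes to order one along
the two branches $E=\{y=\pi=0\}$ and $E'=\{x=\pi=0\}$. After dividing $h$ by a
power of $\pi$, and exchanging $x$ and $y$ if necessary, we may assume that
$h\in A$ and $h|_E\ne0$. Let $a$ be the order of $h|_E$ at $z$. The divisor of
$h/x^a$ is a multiple of $E'$, so this function or its inverse lies in $A$. Its
restriction to $E$ is a unit, so $h/x^a\in A^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:valuative}]
The morphism $\eta\to\cM_T$ gives $\phi_\eta\colon N\to M_{C_\eta}$. Cover
$\uC_R$ by finitely many affine charts for $N$. For each generator $m$ of a
chart, $\alpha(\phi_\eta(m))=\alpha(m)$ is regular on that chart. By
Lemma~\ref{Lem:extend}, all the $\phi_\eta(m)$ extend to sections of
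$M_{C_\nu}$ for large $\nu$. Sections of $M_{C_\nu}$ and of $\cO$ are
determined by their generic fibers, so the extensions define a morphism
$N\to M_{C_\nu}$. This is a morphism $S_\nu\to\cM_T$, and its underlying
morphism is the required lift.

Suppose we have two lifts. By Lemma~\ref{Lem:base} they underlie two morphisms
$S_\nu\to\cM_T$ extending $\eta\to\cM_T$. The induced morphisms $S_\nu\to T$
agree by the uniqueness in that lemma. The two morphisms $N\to M_{C_\nu}$ agree
by the injectivity in Lemma~\ref{Lem:extend}. Hence the lifts coincide.
\end{proof}

\end{document}
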